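# Under-damped and over-damped relaxation for a random walk in random environment on a cycle.

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the slow eigenvalues of a biased random walk in an i.i.d. random environment on a cycle of length $N$. D. Hurowitz and D. Cohen (2016) predicted that these eigenvalues leave the real axis when the Kesten exponent $\kappa$ crosses $1/2$. We establish this transition. Among the $\varepsilon N$ slowest modes, the number of oscillating ones is tight when $\kappa<1/2$, for smoothly distributed rates, and the number of non-oscillating ones is tight when $\kappa>1/2$. At $\kappa=1/2$ the proportion of oscillating modes stays random and follows the arcsine law. We also find the scaling limit of the spectral gap for every $\kappa>0$.

## 1. Introduction.

Random walks in a one-dimensional random environment model transport along a disordered track, such as the motion of a molecular motor on DNA. On $\mathbb Z$, the transient walk has been well understood since the works of F. Solomon [20] and of H. Kesten, M. Kozlov and F. Spitzer [17]. Its behavior is governed by one exponent $\kappa$, and its speed is positive exactly when $\kappa>1$.

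When the track is closed into a ring, as in B. Derrida's work [5], the walk is no longer reversible. Its generator may then have non-real eigenvalues, which produce oscillations on the way to equilibrium. We want to know when this happens.

Let $(p_x,q_x)_{x\in\mathbb Z}$ be i.i.d. pairs of rates, and let $\rho_x=q_x/p_x$. On $\mathbb Z/N\mathbb Z$, identified with $\{1,\dots,N\}$, $N\ge3$, we consider the generator
$$L_Nf(x)=p_x\big(f(x+1)-f(x)\big)+q_x\big(f(x-1)-f(x)\big).$$
We always assume the following.

**(A)** The pair $(p_0,q_0)$ takes values in a compact subset of $(0,\infty)^2$, the law of $\log\rho_0$ is non-arithmetic, and $\mathbb E\rho_0^\kappa=1$ for some $\kappa>0$.

In particular $\mathbb E\log\rho_0<0$. One of our statements also needs some smoothness.

**(B)** We have $(p_x,q_x)=w_x\,(\mathsf p(s_x),\mathsf q(s_x))$, where $w_x$ and $s_x$ are independent and $s_x$ has a bounded density on $[0,1]$. The functions $\mathsf p,\mathsf q$ are positive and real-analytic on $[0,1]$, with $\mathsf p'<0<\mathsf q'$.

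This covers the classical case $p_x+q_x=1$ when $p_x$ has a bounded density. It also covers the rates $e^{\pm\mathcal E_x/2}$, with $\mathcal E_x$ uniform on an interval, used in [12, 13].

In those articles the rates are attached to bonds, which gives the same spectrum. Indeed, write $L_N=M\nabla$ with $\nabla f(x)=f(x+1)-f(x)$. Then $\nabla M$ is the transposed generator of the walk that crosses $\{x-1,x\}$ at rate $p_x$ leftwards and $q_x$ rightwards.

Let $z_0=0,z_1,\dots,z_{N-1}$ be the eigenvalues of $-L_N$, ordered by real part. In a conjugate pair, the eigenvalue with positive imaginary part comes first. We call $(z_{2j-1},z_{2j})$ the $j$-th *mode*. We will see that a mode consists either of two real numbers, and is then called *over-damped*, or of two non-real conjugate numbers, and is then called *under-damped*. Let $U_N(J)$ be the number of under-damped modes with $j\le J$.

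Two heuristic descriptions have been proposed. J.-P. Bouchaud, A. Comtet, A. Georges and P. Le Doussal [1] suggested replacing the walk by a one-way walk with heavy-tailed waiting times. Y. Kafri, D. Lubensky and D. Nelson [14] studied the spectrum from this point of view, and the slow eigenvalues were expected to be complex for any bias. Hurowitz and Cohen [12] argued instead that they are real for $\kappa<1/2$ and complex for $\kappa>1/2$, and regarded this as contradicting the one-way description.

Our main result is the following.

**Theorem 1.1 (Transition at $\kappa=1/2$).**

1. *Suppose $\kappa<1/2$ and (B) holds. For some $\varepsilon>0$, $U_N(\varepsilon N)$ converges in law to a finite random variable $U$, whose law depends only on $\kappa$. Moreover $\mathbb P(U=0)>0$, and $\mathbb P(U\ge k)>0$ for every $k$.*
2. *Suppose $\kappa>1/2$. For some $\varepsilon>0$, $\lfloor\varepsilon N\rfloor-U_N(\varepsilon N)$ converges in law to a finite random variable, which is $0$ if $\kappa\geq1$.*
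3. *Suppose $\kappa=1/2$. For every $x\in[0,1]$,*
$$\lim_{J\to\infty}\lim_{N\to\infty}\mathbb P\big(U_N(J)\le xJ\big)=\frac2\pi\arcsin\sqrt x .$$

The predicted threshold is therefore correct. Below it, however, the slow spectrum is real only up to a tight number of exceptions, and these exceptions do occur.

The one-way description is correct as well. A one-way walk on a cycle with mean waiting times $\tau_j$ has characteristic equation $\prod_j(1-z\tau_j)=1$. Let $c>0$ be the constant of Statement 2.2 below, and let $\xi_1>\xi_2>\cdots$ be a Poisson process on $(0,\infty)$ with intensity $c\kappa t^{-\kappa-1}dt$.

**Theorem 1.2 (Slowest modes).** *Suppose $\kappa<1$. Let $F(z)=\prod_j(1-z\xi_j)$, and let $0,\zeta_1,\zeta_2,\dots$ be the solutions of $F(z)=1$, ordered like the $z_j$. For every $k$,*
$$N^{1/\kappa}(z_1,\dots,z_k)\Rightarrow(\zeta_1,\dots,\zeta_k).$$

In particular, for $\kappa<1$ the spectral gap $g_N=\operatorname{Re}z_1$ satisfies $N^{1/\kappa}g_N\Rightarrow\operatorname{Re}\zeta_1>0$. For the other values of $\kappa$ we have the following, where $M_1,M_2$ are positive constants defined in (2.9).

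**Theorem 1.3 (Spectral gap).**
$$\begin{aligned}
N(\log N)^3\,g_N&\Rightarrow 2\pi^2c^{-3}\textstyle\sum_j\xi_j^2&&\text{if }\kappa=1,\\
N^{3-2/\kappa}\,g_N&\Rightarrow 2\pi^2M_1^{-3}\textstyle\sum_j\xi_j^2&&\text{if }1<\kappa<2,\\
N^2(\log N)^{-1}g_N&\Rightarrow 2\pi^2c\,M_1^{-3}&&\text{if }\kappa=2,\\
N^2\,g_N&\Rightarrow 2\pi^2M_2M_1^{-3}&&\text{if }\kappa>2.
\end{aligned}$$

The exponents $1/\kappa$, $3-2/\kappa$ and $2$ were predicted in [13].

The closest rigorous results concern the model of N. Hatano and D. Nelson [11]. I. Goldsheid and B. Khoruzhenko [9] proved that the eigenvalues of asymmetric periodic Jacobi matrices accumulate on the real axis and on a level curve of the Lyapunov exponent. For an i.i.d. diagonal potential, Goldsheid and S. Sodin [10] proved that eigenvalues are real wherever the Lyapunov exponent exceeds the asymmetry parameter by a fixed margin. For a Markov generator the origin lies on the level curve, so there is no such margin for the slow modes. We have to control all scales between $N^{-1/\kappa}$ and $1$ at once.

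We take the characteristic equation and its reading as a logarithmic potential from [12, 13]. The idea of proving reality through a bound on eigenvalue spacings comes from [10]. Poisson limits for the deep traps are known in the study of hitting times on $\mathbb Z$, see [6, 7, 19].

The rest of the text has four sections.

- Section 2 contains the characteristic equation and the proofs of Theorems 1.2 and 1.3.
- Section 3 treats $\kappa>1/2$.
- Section 4 treats $\kappa<1/2$.
- Section 5 treats $\kappa=1/2$.

The letter $C$ denotes constants that do not depend on $N$ and may change from line to line.

## 2. The slowest modes.

### 2.1. Preliminary statements.

For $y\le x$ we set
$$W(y,x)=\frac{\rho_{y+1}\cdots\rho_x}{p_y},\qquad u_x=\sum_{y\le x}W(y,x),\qquad Z_x=\sum_{k\ge1}\rho_{x+1}\cdots\rho_{x+k}.$$
Thus $(u_x)$ is the stationary solution of $u_x=\rho_xu_{x-1}+1/p_x$, and $u_x$ is independent of $Z_x$.

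**Statement 2.1 (Kesten [16], Goldie [8]).** *As $t\to\infty$, both $t^\kappa\mathbb P(u_0>t)$ and $t^\kappa\mathbb P(Z_0>t)$ converge to positive constants.*

By independence, it follows that
$$\mathbb P(u_0Z_0>t)\le Ct^{-\kappa}\log t,\qquad t\ge2. \tag{2.1}$$

The next result is a special case of Theorem 2.1 in [3]. The centering used there is $O(\ell)$, which is negligible in our range.

**Statement 2.2 (Buraczewski, Damek, Mikosch, Zienkiewicz).** *There is $c>0$ such that, as $\ell\to\infty$, uniformly in $e^{\ell^{1/3}}\le t\le e^{\ell^{2/3}}$,*
$$\mathbb P(u_1+\dots+u_\ell>t)\sim c\,\ell\, t^{-\kappa}.$$

For a matrix $M$, let $\nu(M,t)$ be the number of its singular values whose square exceeds $t$. The following facts are standard, see [2].

**Statement 2.3.**

1. *For $a,b>0$, $\nu(M+M',(a+b)^2)\le\nu(M,a^2)+\nu(M',b^2)$.*
2. *A rank one perturbation changes $\nu(M,t)$ by at most $1$. Passing to a submatrix does not increase it.*
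3. *For $0<r\le2$, $\nu(M,1)\le\sum_{y,x}|M_{yx}|^r$.*
4. *Each singular value is $1$-Lipschitz for the operator norm.*

### 2.2. The characteristic equation.

Extend the rates on $\{1,\dots,N\}$ periodically. On the space of real sequences with $\psi(x+N)=-\psi(x)$, define
$$D\psi(x)=\sqrt{p_x}\,\psi(x)-\sqrt{q_{x+1}}\,\psi(x+1),\qquad H=D^TD.$$
We have $\det D=\prod\sqrt{p_x}+\prod\sqrt{q_x}>0$. Let $0<\lambda_1\le\dots\le\lambda_N$ be the eigenvalues of $H$, and set
$$\tau_j=1/\lambda_j,\qquad F_N(z)=\prod_{j=1}^N(1-z\tau_j).$$

The cyclic tridiagonal matrices $-L_N-z$ and $H-z$ have the same diagonal and the same products of opposite off-diagonal entries. Their determinants therefore differ only by the terms of the two full cycles, which do not depend on $z$. Since $\det L_N=0$, we get
$$\det(-L_N-z)=\det H\cdot\big(F_N(z)-1\big). \tag{2.2}$$

For $1\le j\le (N-1)/2$, we set
$$m_j=\max_{[\lambda_{2j},\lambda_{2j+1}]}F_N\ \ge 0 .$$

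**Lemma 2.1.** *Ordering the $z_j$ by real part is the same as ordering them by modulus. The $j$-th mode consists of two real numbers if $m_j\ge1$, and of two non-real conjugate numbers if $m_j<1$.*

**Proof:** We have $|1-z\tau|^2=1-2\tau\operatorname{Re}z+\tau^2|z|^2$. Hence $|F_N(z)|$ is strictly decreasing in $\operatorname{Re}z$ and strictly increasing in $|z|$, when these are viewed as two separate variables. On a level set $\{|F_N|=s\}$, $s>0$, the two orderings thus coincide, and two points of equal modulus are equal or conjugate.

On $(\lambda_{2j},\lambda_{2j+1})$ the function $F_N$ is positive and strictly log-concave. So $F_N=1$ has two roots there, counted with multiplicity, if $m_j\ge1$, and none otherwise. The only other real roots are $0$ and, for even $N$, one root larger than $\lambda_N$.

Let $0<s<m_j$, and let $x<x'$ be the roots of $F_N=s$ in this interval. For $r\in(x,x')$ we have $|F_N|\ge F_N(r)>s$ on the circle $|z|=r$. By Rouché's theorem, $F_N-s$ has exactly $2j$ zeros inside this circle. Thus $x$ and $x'$ have ranks $2j$ and $2j+1$ in the order of moduli.

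We take $s=1$ if $m_j>1$, and let $s\uparrow1$ if $m_j=1$. In both cases the two real roots are $z_{2j-1}$ and $z_{2j}$. The same argument shows that a root beyond $\lambda_N$ is $z_{N-1}$.

The non-real roots are simple, because $F_N'$ has only real zeros. They fill the remaining indices in consecutive conjugate pairs. ∎

For an interval $\Lambda\subset\mathbb Z$, let
$$B_\Lambda=\big(\sqrt{W(y,x)}\,\mathbf 1_{y\le x}\big)_{y,x\in\Lambda},\qquad B_N=B_{[1,N]}.$$
With $\Pi=\rho_1\cdots\rho_N$, a direct multiplication gives
$$D^{-1}=\frac{B_N-B_N'}{1+\sqrt\Pi},\qquad B_N'(y,x)=\sqrt{W(y,N)\,\rho_1\cdots\rho_x}\;\mathbf 1_{x<y}. \tag{2.3}$$

Moreover, $B_N$ is the inverse of the matrix obtained from $D$ by deleting its corner entry. So $D^{-1}-B_N$ has rank at most one. The $\tau_j$ are the squared singular values of $D^{-1}$. Writing $\mathcal N(t)=\#\{j:\tau_j>t\}$, we obtain
$$|\mathcal N(t)-\nu(B_N,t)|\le1. \tag{2.4}$$

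### 2.3. Proof of Theorem 1.2.

We rely on the following lemma, which is proved in Section 2.5.

**Lemma 2.2 (environment estimates).**

1. *For every $k$, $N^{-1/\kappa}(\tau_1,\dots,\tau_k)\Rightarrow(\xi_1,\dots,\xi_k)$.*
2. *For all $t>0$, $\operatorname{Var}\mathcal N(t)\le C(1+Nt^{-\kappa})$. Moreover $\mathcal N(t)/N$ converges in probability to a constant $\bar n(t)$.*
3. *For every $\delta\in(0,c/2)$ there is $t_0$ such that the event*
$$\Omega(N,J,\delta)=\Big\{|\mathcal N(t)-cNt^{-\kappa}|\le\delta Nt^{-\kappa}\ \text{ for }t_0\le t\le(N/J)^{1/\kappa}\Big\}\cap\big\{\tau_1\le(NJ)^{1/\kappa}\big\}$$
*satisfies $\lim_{J\to\infty}\limsup_{N\to\infty}\mathbb P(\Omega^c)=0$.*

On $\Omega$, for $N$ large and $j\ge2cJ$, we have
$$\tau_j\le\max\big(t_0,(2cN/j)^{1/\kappa}\big),\qquad \tau_j\ge(cN/2j)^{1/\kappa}\quad\text{if }j\le cNt_0^{-\kappa}/2. \tag{2.5}$$
For $r>\kappa$ and $K\ge 2cJ$, this gives
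$$\sum_{j>K}\tau_j^r\le Nt_0^r+CN^{r/\kappa}K^{1-r/\kappa}.$$
Together with part 1 of the lemma, we get
$$(N^{-1/\kappa}\tau_j)_j\Rightarrow(\xi_j)_j\quad\text{in }\ell^r,\ \text{ for }r\ge1,\ r>\kappa. \tag{2.6}$$

Suppose $\kappa<1$. By Skorokhod's theorem we may assume that (2.6) holds almost surely with $r=1$. Then $F_N(N^{-1/\kappa}z)\to F(z)$ locally uniformly.

The function $F$ is transcendental and has order $\kappa<1$, so $F-1$ has infinitely many zeros. The first paragraph of the proof of Lemma 2.1 applies to $F$, so these zeros are ordered by modulus, with ties only between equal or conjugate points. Theorem 1.2 now follows from (2.2) and Hurwitz's theorem. Finally $\operatorname{Re}\zeta_1>0$, since $|F(z)|>1$ when $\operatorname{Re}z\le0$ and $z\ne0$. ∎

We record one more consequence. In the same coupling, $m_j$ converges to
$$m_j^\infty=\max_{[1/\xi_{2j},\,1/\xi_{2j+1}]}F .$$
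Given $(\xi_k)_{k\ge2}$, the variable $\xi_1$ has a density, and $m_j^\infty$ is strictly increasing in $\xi_1$. Hence $\mathbb P(m_j^\infty=1)=0$. For $\kappa<1$ and every $J$, we conclude that
$$(\mathbf 1_{m_j<1})_{j\le J}\Rightarrow(\mathbf 1_{m_j^\infty<1})_{j\le J}. \tag{2.7}$$
By scaling, the law of $(m^\infty_j)_j$ does not depend on $c$.

### 2.4. Proof of Theorem 1.3.

Let $\Sigma_r=\sum_j\tau_j^r$. For $\kappa\ge1$ we have $\sum_j\xi_j=\infty$, so $\tau_1/\Sigma_1\to0$ in probability by Lemma 2.2. Therefore $F_N(w/\Sigma_1)\to e^{-w}$ locally uniformly, in probability. Hurwitz's theorem gives, for every fixed $j$,
$$\Sigma_1z_{2j-1}\to2\pi ij\quad\text{in probability}. \tag{2.8}$$

Expanding the identity $\log|F_N(z_1)|=0$, we find
$$0=-\Sigma_1\operatorname{Re}z_1-\tfrac12\Sigma_2\operatorname{Re}(z_1^2)+O(|z_1|^3\tau_1\Sigma_2).$$
Thus $g_N=(1+o(1))\,2\pi^2\Sigma_2/\Sigma_1^3$ in probability. This is the formula proposed in [13].

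It remains to estimate $\Sigma_r=\int_0^\infty rt^{r-1}\mathcal N(t)\,dt$ for $r=1,2$.

- If $r>\kappa$, then $N^{-r/\kappa}\Sigma_r\Rightarrow\sum_j\xi_j^r$ by (2.6).
- If $r=\kappa$, then on $\Omega$ the range $t_0\le t\le(N/J)^{1/\kappa}$ contributes $(c+O(\delta)+o(1))N\log N$, and the rest contributes $O(N)$. So $\Sigma_r/(N\log N)\to c$ in probability.
- If $r<\kappa$, then on $\Omega$ the range $t>T\geq t_0$ contributes at most $CNT^{r-\kappa}+o(N)$. Bounded convergence on $[0,T]$ gives, in probability,
$$\Sigma_r/N\to M_r:=\int_0^\infty rt^{r-1}\bar n(t)\,dt\in(0,\infty). \tag{2.9}$$

The four cases of the theorem follow. ∎

### 2.5. Proof of Lemma 2.2.

We write $X_\Lambda(t)=\nu(B_\Lambda,t)$ and $X_N=X_{[1,N]}$.

#### 2.5.1. Decomposition in blocks.

Let $t\to\infty$, with $N\ge t^{\kappa/2}$, and set $\ell=\lceil\log^2t\rceil$. We cut $[1,N]$ into consecutive blocks of length $\ell$, the last one being possibly shorter. We write $B_N=B^0+B^1+B^2$, according to whether the two indices of an entry lie in the same block, in adjacent blocks, or further apart.

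Choose $0<s<\kappa\wedge1$, so that $\vartheta=\mathbb E\rho_0^s<1$. Statement 2.3(3), with $r=2s$, gives
$$\mathbb E\,\nu(B^2,1)\le CN\vartheta^\ell=o(Nt^{-\kappa}).$$

The matrix $B^1$ is a sum of rank one matrices with disjoint rows and disjoint columns, one for each cut between blocks. If $x$ is the last site before a cut, the corresponding squared norm is at most $u_xZ_x$. By (2.1), for every fixed $\delta>0$,
$$\mathbb E\,\nu(B^1,\delta t)\le C_\delta\,(N/\ell)\,t^{-\kappa}\log t=o(Nt^{-\kappa}).$$

Now consider one block $\Lambda$, and let $\sigma_1\ge\sigma_2\ge\cdots$ be the squared singular values of $B_\Lambda$. Their sum is
$$S_\Lambda=\sum_{y\le x,\ y,x\in\Lambda}W(y,x).$$
For $\Lambda=[1,\ell]$ we have $0\le u_1+\dots+u_\ell-S_\Lambda\le u_0Z_0$. Statement 2.2 and (2.1) therefore give, for fixed $r>0$,
$$\mathbb P(S_{[1,\ell]}>rt)\sim c\,\ell\,(rt)^{-\kappa}. \tag{2.10}$$

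By the Cauchy–Binet formula, $e_\Lambda=\sum_{i<k}\sigma_i\sigma_k$ is the sum of the squared $2\times2$ minors of $B_\Lambda$. Take rows $y<y'$ and columns $x<x'$. The minor vanishes if $y'\le x$, because $W(y,x)$ is a function of $y$ times a function of $x$. Hence
$$e_\Lambda=\sum_{y\le x<y'\le x'}W(y,x)\,W(y',x').$$
There are at most $\ell^4$ terms. Each is a product of two independent factors with bounded $\kappa$-th moments. Thus
$$\mathbb P(e_\Lambda>t^{3/2})\le C\ell^{4+4\kappa}t^{-3\kappa/2}.$$
Outside this event we have $\sigma_2\le t^{3/4}$, and so $0\le S_\Lambda-\sigma_1\le\ell t^{3/4}$.

Let $Q(r)$ be the number of complete blocks with $S_\Lambda>rt$. The incomplete block contributes $O(\ell t^{-\kappa})=o(Nt^{-\kappa})$ in mean. Combining these estimates through Statement 2.3(1), we get, for fixed $r>0$ and $\delta\in(0,1)$,
$$Q((1+\delta)r)-\Delta\le X_N(rt)\le Q((1-\delta)r)+\Delta,\qquad \mathbb E\Delta=o(Nt^{-\kappa}). \tag{2.11}$$
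With (2.10), this yields
$$\mathbb EX_N(t)=(c+o(1))Nt^{-\kappa}\quad\text{as }t\to\infty,\text{ uniformly in }N\ge t^{\kappa/2}. \tag{2.12}$$

Take $t=N^{1/\kappa}$. The blocks are i.i.d., so by (2.10) the variables $Q(r)$ converge jointly to $\#\{j:\xi_j>r\}$. By (2.11), the largest squared singular values of $B_N$, divided by $N^{1/\kappa}$, converge to $(\xi_j)$.

In (2.3) we have $\Pi\to0$, and $\|B_N'\|^2\le u_NZ_0$ is tight. Part 1 follows from Statement 2.3(4).

#### 2.5.2. Concentration.

If $\Lambda$ is the union of two adjacent intervals $\Lambda'$ and $\Lambda''$, then $B_\Lambda-B_{\Lambda'}\oplus B_{\Lambda''}$ has rank one. Hence
$$|X_\Lambda(t)-X_{\Lambda'}(t)-X_{\Lambda''}(t)|\le1. \tag{2.13}$$
In particular $\mathbb EX_N(t)/N$ converges, and we call its limit $\bar n(t)$.

Let $L=\max(1,\lfloor\delta_0t^\kappa\rfloor)$. By (2.12), if $\delta_0$ is small, then $\mathbb P(X_L(t)\ge1)\le1/2$ for large $t$.

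Let $T$ be the first $b$ such that $X_{[1,b]}(t)\ge1$. Adding a site on the right adds one column to the matrix, after padding with a zero row, so $X_{[1,T]}(t)=1$. On $\{T\le L\}$, (2.13) gives $X_L(t)\le2+X_{[T+1,T+L]}(t)$. As $T$ is a stopping time,
$$\mathbb P(X_L(t)\ge k+2)\le\tfrac12\,\mathbb P(X_L(t)\ge k),\qquad k\geq1 .$$
Thus $\mathbb EX_L(t)^2\le C$. For bounded $t$ this bound is trivial, since $X_L\le L$.

Cut $[1,N]$ into $\lceil N/L\rceil$ intervals of length at most $L$. By (2.13), resampling one of them changes $X_N(t)$ by at most $4$ plus the old and new counts of that interval. The Efron–Stein inequality gives $\operatorname{Var}X_N(t)\le C\lceil N/L\rceil$. With (2.4), this proves part 2.

For part 3, we apply (2.12) and Chebyshev's inequality on a geometric grid of $[t_0,(N/J)^{1/\kappa}]$, with ratio close to $1$. The failure probabilities are at most $C_\delta t^\kappa/N$, and their sum is at most $C_\delta/J$. The monotonicity of $\mathcal N$ extends the bound between grid points. The condition on $\tau_1$ follows from part 1. ∎

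## 3. The under-damped phase.

### 3.1. Preliminary statements.

We set $I(f)=\int_0^\infty f(s)\,\kappa s^{-\kappa-1}ds$, and recall a classical integral.

**Statement 3.1.** *For $0<\kappa<1$, $\displaystyle\int_0^\infty\log|1-s|\;\kappa s^{-\kappa-1}ds=\pi\cot(\pi\kappa)$.*

The change of sign of this integral is the origin of the threshold $1/2$.

**Lemma 3.1.** *Let $f$ be a Lipschitz function on $[0,\infty)$ with $f(0)=0$ and $|f'(s)|\le C/(1+s)$. If $\kappa\ge1$, suppose that $f$ vanishes near $0$. For every $\eta>0$ there are $\delta,E_*>0$ such that, for large $J$, on $\Omega(N,J,\delta)$,*
$$\Big|\sum_kf(E\tau_k)-cNE^\kappa I(f)\Big|\le\eta NE^\kappa\qquad\text{whenever }E\le E_*\text{ and }NE^\kappa\ge J^2 .$$

**Proof:** The difference to be estimated equals
$$\int_0^\infty Ef'(Et)\big(\mathcal N(t)-cNt^{-\kappa}\big)\,dt .$$
The range $t_0\le t\le(N/J)^{1/\kappa}$ contributes at most $C\delta NE^\kappa$, and we fix $\delta$ accordingly.

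The range $t\le t_0$ contributes at most $C(t_0)NE$ if $\kappa<1$. It contributes nothing if $\kappa\ge1$ and $E_*$ is small.

For $t\ge(N/J)^{1/\kappa}$ we have $|Ef'(Et)|\le C/t$ and $\mathcal N(t)\le CJ\,\mathbf 1\{t\le(NJ)^{1/\kappa}\}$. This range contributes at most $CJ\log J$. ∎

By (2.5), given $\delta$ and $E_*$, there is $\varepsilon>0$ such that on $\Omega$, for large $J$ and then large $N$,
$$E\le E_*\ \text{ and }\ NE^\kappa\ge J^2\qquad\text{for all }E\in[\lambda_{2j},\lambda_{2j+1}],\quad J^3\le j\le\varepsilon N. \tag{3.1}$$

### 3.2. Proof of Theorem 1.1, part 2.

For $0<a<1$, let
$$f_a(s)=\log\max(|1-s|,a).$$
We need a function $f\ge\log|1-s|$, admissible in Lemma 3.1, with $I(f)<0$.

If $1/2<\kappa<1$, we take $f=f_a$ with $a$ small, using Statement 3.1. If $\kappa\ge1$, we multiply $f_{1/2}$ by a Lipschitz cutoff with values in $[0,1]$, equal to $0$ on $[0,b]$ and to $1$ on $[2b,\infty)$. Then $I(f)\to-\infty$ as $b\to0$.

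Since $\log|F_N(E)|\le\sum_kf(E\tau_k)$, Lemma 3.1 and (3.1) give
$$\lim_{J\to\infty}\liminf_{N\to\infty}\mathbb P\big(m_j<1\text{ for all }J^3\le j\le\varepsilon N\big)=1. \tag{3.2}$$

If $\kappa\ge1$, then by (2.8) each fixed mode is under-damped with probability tending to $1$. With (3.2), the number of over-damped modes with $j\le\varepsilon N$ tends to $0$ in probability.

If $\kappa<1$, then (2.7) and (3.2) show that $\#\{j:m_j^\infty\ge1\}$ is almost surely finite. They also show that it is the limit in law of $\lfloor\varepsilon N\rfloor-U_N(\varepsilon N)$. ∎

## 4. The over-damped phase.

In this section $\kappa<1/2$ and (B) holds. We now need a lower bound on $m_j$, so we have to exclude clusters of very close $\lambda_k$.

### 4.1. Preliminary statements.

**Statement 4.1 (Rellich; see [15], Chapter II).** *Let $\mathcal A(s)$ be an analytic family of real symmetric matrices on an interval. Its eigenvalues can be labelled as analytic functions of $s$. The derivatives of the branches passing through an eigenvalue of $\mathcal A(s)$ are the eigenvalues of the compression of $\mathcal A'(s)$ to the corresponding eigenspace.*

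**Statement 4.2.** *Let $\mathcal V$ be a finite-dimensional space of real-analytic functions on $[0,1]$. The number of zeros of a non-zero element of $\mathcal V$ is bounded by a constant depending only on $\mathcal V$.*

The second statement follows from Hurwitz's theorem and the compactness of the unit sphere of $\mathcal V$.

### 4.2. Proof of Theorem 1.1, part 1.

The main estimate is the next lemma, whose proof is given in Section 4.3. It depends on $N$ and $E$ only through $n=NE^\kappa$, which is the order of the number of $\lambda_k$ below $E$. This is what allows us to sum over all scales.

**Lemma 4.1 (spacing estimates).** *There are $A,C,E_0>0$ such that, if $E\le E_0$ and $n=NE^\kappa\ge2$, the following hold with probability at least $1-Cn^{-2/5}$.*

1. *If $k\ne l$ and $\lambda_k,\lambda_l\in[E/2,4E]$, then $|\lambda_k-\lambda_l|\ge n^{-A}E$.*
2. *For every $\eta>0$, every subinterval of $[E/2,4E]$ of length at most $\eta E$ contains at most $C(n\eta^{1-\kappa}+n^{9/10})$ of the $\lambda_k$.*

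Let $b=\frac12c\pi\cot(\pi\kappa)>0$, and let $a\le1/4$ be a small constant, fixed below. Since $I(f_a)\ge\pi\cot(\pi\kappa)$, Lemma 3.1 provides $\delta$ and $E_*\le E_0$ such that, on $\Omega$,
$$\sum_kf_a(x\tau_k)\ge bNx^\kappa\qquad\text{for }x\le E_*,\ Nx^\kappa\ge J^2 .$$
We choose $\varepsilon$ as in (3.1). With probability at least $1-CJ^{-4/5}$, the conclusions of Lemma 4.1 hold for all $E=2^{-i}\le E_0$ with $NE^\kappa\ge J^2/2$. We work on the intersection of this event with $\Omega$.

Let $J^3\le j\le\varepsilon N$. Choose $E=2^{-i}$ such that $\lambda_{2j}\in[E,2E)$, and set
$$x=\lambda_{2j}+\tfrac12n^{-A}E .$$
By part 1 of Lemma 4.1, we have $x<\lambda_{2j+1}$ and $|1-x\tau_k|\ge n^{-A}/8$ for every $k$.

For $r\le a$, the $\lambda_k$ with $|1-x\tau_k|<r$ lie in a subinterval of $[E/2,4E]$ of length at most $8rE$. Hence part 2 of the lemma gives
$$\begin{aligned}
\log m_j\ge\log F_N(x)&=\sum_kf_a(x\tau_k)-\int_0^a\#\{k:|1-x\tau_k|<r\}\,\frac{dr}r\\
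&\ge bn-Cna^{1-\kappa}-Cn^{9/10}\log n ,
\end{aligned}$$
where $C$ does not depend on $a$. We fix $a$ so that $Ca^{1-\kappa}\le b/2$. Since $n\ge J^2/2$, the right-hand side is positive for large $J$. Therefore
$$\lim_{J\to\infty}\liminf_{N\to\infty}\mathbb P\big(m_j>1\text{ for all }J^3\le j\le\varepsilon N\big)=1 .$$
With (2.7), this shows that $U=\#\{j:m_j^\infty<1\}$ is almost surely finite, and that $U_N(\varepsilon N)\Rightarrow U$.

We turn to the law of $U$. The points $e_j=1/\xi_j$ form a Poisson process on $(0,\infty)$ with intensity $c\kappa e^{\kappa-1}de$.

With positive probability, $1\le e_1<e_{2k+1}\le3/2$. Then $|F|<1$ on $[1,e_{2k+1}]$, so the first $k$ modes are under-damped. This gives $\mathbb P(U\ge k)>0$.

Next, $\inf_jm_j^\infty>0$ almost surely, because $U$ is finite. So for some $\beta>0$ the event
$$\{e_1>2,\ F(1)\ge\beta,\ \inf_jm_j^\infty\ge\beta\}$$
has positive probability. Add to such a configuration two points of $(0,\eta)$, with $\eta<1$. By the independence of the process on $(0,2]$ and on $(2,\infty)$, the resulting configurations still form an event of positive probability.

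The two new points shift the indices by $2$, and multiply $F$ on $[1,\infty)$ by a factor of at least $(1/\eta-1)^2$. The new interval $[e_2,e_3]$ contains $1$. For small $\eta$, all the $m_j^\infty$ therefore exceed $1$, and $\mathbb P(U=0)>0$. ∎

### 4.3. Proof of Lemma 4.1.

We prove estimates of the type introduced by F. Wegner [21] and N. Minami [18]. The passage from one eigenvalue to two follows the interlacing argument of J.-M. Combes, F. Germinet and A. Klein [4]. Two points need care. The eigenvalues are not monotone in the variables $s_y$, and the bounds must involve $NE^\kappa$ rather than $N$.

Let $E\le E_0$ and $\eta>0$, and fix an interval $I\subset[E/4,8E]$ of length at most $2\eta E$. Let $H^{(v)}$ be the matrix $H$ with row and column $v$ removed. It does not depend on $s_v$, and we extend its eigenvectors by $0$ at $v$.

Below, $\mathcal A$ is either $H$ or some $H^{(v)}$, and $\#(\mathcal A)$ is its number of eigenvalues in $I$. We write $\partial_y$ for the derivative in $s_y$, and $\mathcal F_y$ for the $\sigma$-field generated by all the other variables. Summing over the analytic eigenvalue branches of $\mathcal A$ in $s_y$, we set
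$$d_y(\mathcal A)=\frac1E\sum_{\lambda\in I}|\partial_y\lambda| .$$

#### 4.3.1. Averaging over one site.

As a function of $s_y$, $\det(\mathcal A-\lambda)$ belongs to the span of $1,\mathsf p,\mathsf q,\sqrt{\mathsf{pq}}$. It vanishes identically for at most finitely many $\lambda$. The eigenvalues of $\mathcal A$ have multiplicity at most $2$, since eigenvectors solve a second order recurrence.

By Statement 4.2, almost every level $\lambda$ is thus reached a bounded number of times by the branches, as $s_y$ runs through $[0,1]$. The change of variables formula and the bound on the density of $s_y$ give
$$\mathbb E[d_y(\mathcal A)\mid\mathcal F_y]\le C|I|/E\le C\eta. \tag{4.1}$$

#### 4.3.2. Two bounds on the eigenvectors.

Let $\psi$ be a real unit eigenvector of $\mathcal A$ with eigenvalue $\lambda\in I$, and let $\varphi=D\psi$. We set
$$\mu_y=\psi(y)^2,\qquad\tilde\mu_y=\frac{\varphi(y)^2}\lambda,\qquad\alpha_y=\frac{\sqrt{p_y}\,\varphi(y)\psi(y)}\lambda,\qquad\beta_y=\frac{\sqrt{q_y}\,\varphi(y-1)\psi(y)}\lambda .$$
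The relation $(D^T\varphi)(y)\psi(y)=\lambda\psi(y)^2$ holds at every site. Together with the definition of $\varphi$, it gives
$$\alpha_y-\beta_y=\mu_y,\qquad\alpha_y-\beta_{y+1}=\tilde\mu_y,\qquad\alpha_y^2=p_y\mu_y\tilde\mu_y/\lambda .$$

Let $a_y=-(\mathsf p'/\mathsf p)(s_y)$ and $b_y=(\mathsf q'/\mathsf q)(s_y)$. These are bounded above and below by positive constants, so $\theta_y=a_y/(a_y+b_y)$ stays away from $0$ and $1$. Differentiating $\|D\psi\|^2$ with $\psi$ fixed, we find
$$\langle\psi,(\partial_y\mathcal A)\psi\rangle=-\lambda(a_y+b_y)\gamma_y,\qquad\gamma_y:=\beta_y+\theta_y\mu_y=\alpha_y-(1-\theta_y)\mu_y .$$

We claim that, if $E_0$ is small enough,
$$\mu_y\le C\big(|\gamma_y|+|\gamma_{y+1}|\big). \tag{4.2}$$
If $\tilde\mu_y\le\frac12(1-\theta_y)\mu_y$, this follows from
$$\gamma_{y+1}-\gamma_y=(1-\theta_y)\mu_y+\theta_{y+1}\mu_{y+1}-\tilde\mu_y\ge\tfrac12(1-\theta_y)\mu_y .$$
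Otherwise $|\alpha_y|\ge\mu_y/(C\sqrt\lambda)\ge2\mu_y$, and then $|\gamma_y|\ge\mu_y$. This proves (4.2).

Let $\mu_x(I)$ be the sum of $\psi(x)^2$ over an orthonormal basis of eigenvectors with eigenvalues in $I$. The sum of the absolute values of the diagonal entries of a symmetric matrix is at most its trace norm. Hence Statement 4.1 and (4.2) give
$$\mu_x(I)\le C\big(d_x(\mathcal A)+d_{x+1}(\mathcal A)\big). \tag{4.3}$$

For the second bound, let $R_x=\sum_{k=0}^{N-1}W(x,x+k)$, computed with the periodically extended rates. By (2.3) we have $H^{-1}(x,x)\le R_x$. The variational formula
$$\mathcal A^{-1}(x,x)=\sup_\psi\big(2\psi(x)-\langle\psi,\mathcal A\psi\rangle\big)$$
shows that the same bound holds for $H^{(v)}$. Therefore
$$\mu_x(I)\le8ER_x. \tag{4.4}$$

#### 4.3.3. One eigenvalue.

We use (4.4) when $ER_x\le\eta$, and (4.3) otherwise. This gives
$$\#(\mathcal A)\le C\sum_x\sum_{y\in\{x,x+1\}}V_{x,y}(\mathcal A),\qquad V_{x,y}(\mathcal A)=ER_x\mathbf 1_{ER_x\le\eta}+d_y(\mathcal A)\mathbf 1_{ER_x>\eta}. \tag{4.5}$$

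Each term of $R_x$ involves each site at most once. So changing one variable $s_y$ changes every $R_x$ by at most a constant factor $K$. Let
$$Y_x=\min(\eta,ER_x),\qquad Y=\sum_xY_x .$$
By (4.1), we have $\mathbb E[V_{x,y}\mid\mathcal F_y]\le C\inf_{s_y}Y_x$. Hence, for every random variable $Q\ge0$,
$$\mathbb E\big[Q\,V_{x,y}(\mathcal A)\big]\le C\,\mathbb E\Big[Y_x\sup_{s_y}Q\Big]. \tag{4.6}$$

Statement 2.1 gives $\mathbb P(R_x>t)\le Ct^{-\kappa}$. As $\kappa<1$, it follows that $\mathbb EY\le Cn\eta^{1-\kappa}$. Taking $Q=1$ in (4.6), we obtain
$$\mathbb E\,\#(H)\le Cn\eta^{1-\kappa}. \tag{4.7}$$

Cover $[E/2,4E]$ by a grid of step $n^{-1/5}E$. By Lemma 2.2(2) and Chebyshev's inequality, with probability at least $1-Cn^{-2/5}$, the variable $\mathcal N(1/\lambda)$ is within $n^{4/5}$ of its mean at every grid point $\lambda$.

On this event, we enlarge any interval of length $\eta E$ to grid points and apply (4.7). The interval contains at most
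$$Cn(\eta+n^{-1/5})^{1-\kappa}+2n^{4/5}\le C(n\eta^{1-\kappa}+n^{9/10})$$
eigenvalues. This proves part 2 of the lemma.

#### 4.3.4. Two eigenvalues.

If $\#(H)\ge2$, then $\#(H^{(y)})\ge1$ for every $y$, by Cauchy's interlacing theorem. For $h>0$, (4.5) therefore gives
$$\mathbb P\big(\#(H)\ge2,\ Y\le h\big)\le C\sum_x\sum_{y\in\{x,x+1\}}\mathbb E\big[V_{x,y}(H)\,\#(H^{(y)})\,\mathbf 1_{Y\le h}\big].$$
Since $H^{(y)}$ does not depend on $s_y$, (4.6) bounds this by
$$C\sum_x\sum_{y\in\{x,x+1\}}\mathbb E\big[Y_x\,\#(H^{(y)})\,\mathbf 1_{Y\le Kh}\big].$$
We now apply (4.5) to $H^{(y)}$, and then (4.6) with $Q=Y_x\mathbf 1_{Y\le Kh}$. This yields
$$\mathbb P\big(\#(H)\ge2,\ Y\le h\big)\le C\,\mathbb E\big[Y^2\mathbf 1_{Y\le K^2h}\big]\le Ch^2 .$$

Take $h=n^2\eta^{1-\kappa}$. The variable $Y$ does not depend on $I$, and $\mathbb P(Y>h)\le C/n$.

For $\eta\le1$, we cover $[E/2,4E]$ by at most $C/\eta$ intervals $I$, in such a way that any two points at distance less than $\eta E$ lie in a common one. The probability that two eigenvalues in $[E/2,4E]$ are that close is then at most
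$$C/n+Cn^4\eta^{1-2\kappa}.$$
Since $\kappa<1/2$, we may choose $\eta=n^{-A}$ with $A=5/(1-2\kappa)$. This proves part 1. ∎

## 5. The critical case.

### 5.1. Preliminary statements.

**Statement 5.1.** *The Hilbert transform is an isometry of $L^2(\mathbb R)$. It maps $\mathbf 1_{[a,b]}$ to $u\mapsto\pi^{-1}\log|(u-a)/(u-b)|$.*

**Statement 5.2 (Lévy).** *If $\mathcal B$ is a standard Brownian motion, then $\int_0^1\mathbf 1_{\mathcal B(t)<0}\,dt$ has distribution function $\frac2\pi\arcsin\sqrt x$.*

### 5.2. Proof of Theorem 1.1, part 3.

Let $\kappa=1/2$. By (2.7), it is enough to find the limit law of $J^{-1}\#\{j\le J:m_j^\infty<1\}$.

By scaling we may take $c=1$. Then $\xi_i=\Gamma_i^{-2}$, where $(\Gamma_i)$ is a Poisson process of unit intensity on $(0,\infty)$. We set
$$k_s(u)=\log|1-s^2/u^2|,\qquad G(s)=\sum_ik_s(\Gamma_i)=\log|F(s^2)|,$$
so that
$$h_j:=\log m_j^\infty=\max_{[\Gamma_{2j},\Gamma_{2j+1}]}G .$$

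Statement 3.1 gives $\int_0^\infty k_s=0$, so $G$ is centered. For $s>s'\ge0$,
$$k_s(u)-k_{s'}(u)=\log\Big|\frac{u-s}{u-s'}\Big|+\log\Big|\frac{u+s}{u+s'}\Big| .$$
This even function of $u$ is $\pi$ times the Hilbert transform of $\mathbf 1_{[-s,-s']}-\mathbf 1_{[s',s]}$. By Statement 5.1 and by scaling,
$$\int_0^\infty(k_s-k_{s'})^2=\pi^2(s-s'),\qquad\int_0^\infty|k_s-k_{s'}|^r\le C_r(s-s'),\quad r\ge2. \tag{5.1}$$
Thus $G$ has the covariance of $\pi\mathcal B$.

Since $k_{Js}(Ju)=k_s(u)$, the vector $(G(Js_i))_{i\le k}$ has the law of a sum of $J$ independent copies of $(G(s_i))_{i\le k}$. The central limit theorem gives
$$J^{-1/2}\big(G(Js_i)\big)_{i\le k}\Rightarrow\big(\pi\mathcal B(s_i)\big)_{i\le k}. \tag{5.2}$$

We next show that
$$\big(h_j-G(2j)\big)/\sqrt j\to0\quad\text{in probability}. \tag{5.3}$$
The integrals in (5.1) bound the cumulants of $G(s)-G(s')$. Hence, for every integer $r\geq1$,
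$$\mathbb E|G(s)-G(s')|^{2r}\le C_r(1+|s-s'|)^r .$$
We take $r=30$ and use a union bound. With probability tending to $1$, we have $|G(s)-G(2j)|\le j^{2/5}$ at every $s\in j^{-2}\mathbb Z$ such that $|s-2j|\le j^{2/3}$.

With probability tending to $1$, the interval $(\Gamma_{2j},\Gamma_{2j+1})$ lies in this window and has length at least $1/j$. The function $G$ is concave on it. We choose three grid points within $j^{-2}$ of the points that cut the interval into quarters. The values of $G$ at these points give $h_j\ge G(2j)-j^{2/5}$. By concavity they also give $h_j\le G(2j)+Cj^{2/5}$. This proves (5.3).

From (5.1), (5.2) and (5.3), for all $t_1,\dots,t_k\in(0,1]$,
$$\mathbb P\big(h_{\lceil Jt_i\rceil}<0\text{ for all }i\big)\to\mathbb P\big(\mathcal B(t_i)<0\text{ for all }i\big).$$
Integrating over $(0,1]^k$, we see that the $k$-th moment of $J^{-1}\#\{j\le J:h_j<0\}$ converges to the $k$-th moment of $\int_0^1\mathbf 1_{\mathcal B(t)<0}\,dt$. These variables are bounded, so the convergence holds in law. Statement 5.2 completes the proof. ∎
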